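\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\operatorname{B}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Mh}{\hat{M}}
\newcommand{\ot}{\otimes}
\newcommand{\io}{\iota}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\Delta}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\vfi}{\varphi}
\newcommand{\nab}{\nabla}
\newcommand{\free}[1]{\Gamma(#1)^{\prime\prime}}

\numberwithin{equation}{section}
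\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}
\title{Strictly outer actions and the vacuum projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Vaes proved that there is one free Araki-Woods factor on which every locally
compact quantum group acts strictly outerly. We deduce this theorem from a
single weak limit on the Fock space: products of left and right field operators
converge to the vacuum projection. The same limit gives the refinements of the
theorem to factors of type II$_1$, II$_\infty$, III$_\lambda$ and III$_0$, and
its fermionic version gives strictly outer actions of locally compact groups on
the hyperfinite II$_1$ factor. In the III$_0$ case, we show that the original
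hypothesis is too weak and replace it by a necessary and sufficient one.
\end{abstract}

\maketitle

\section{Introduction}

When a locally compact (l.c.)\ quantum group acts on a factor $N$, one would
like the inclusion of $N$ in the crossed product to be irreducible. Actions with
this property are called \emph{strictly outer}. By the work of Enock and Nest
\cite{EN}, see also \cite{V1}, they describe the regular irreducible inclusions
of depth~2. So, it is a basic question whether every l.c.\ quantum group has
such an action.

Ueda \cite{U1} gave a construction for compact quantum groups and Vaes \cite{V}
settled the general case: all l.c.\ quantum groups act strictly outerly on one
and the same free Araki-Woods factor of Shlyakhtenko \cite{Sh1}. Under
conditions on the scaling group, he also obtained actions on factors of the
other types. This is Theorem~3.6 of \cite{V} (we always refer to the arXiv
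version) and our aim is to give it a simpler proof.

The argument of \cite{V} starts from a faithful action, obtained by second
quantization. Following Ueda, one takes its free product with a trivial action.
One then shows that the fixed point algebra is irreducible, by extending
Barnett's $14\varepsilon$ inequality \cite{Bar} to elements that are almost
invariant under the modular group and by constructing such elements. Finally,
one uses that minimal actions are strictly outer \cite{V1}. In the III$_1$ case,
the inequality can nowadays be traded for general theorems on relative
commutants in free products (\cite{U2}, Section~3 and \cite{HU},
Proposition~2.7). These need an analysis of reduced words and the existence of
states with diffuse centralizer. For ordinary groups, Marrakchi and Vaes
\cite{MV} proved that all faithful free Bogoljubov actions on free Araki-Woods
factors are strictly outer, using the spectral gap of full factors.

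Below, we show that one can stop after the first step. If a faithful
corepresentation of $(M,\de)$ is taken with infinite multiplicity, its second
quantization $\al : N \to M \ot N$ is already strictly outer. Indeed, multiply
the image under $\al$ of a left field operator by a right field operator, and
send both to infinity in the multiplicity space. The weak limit is $a \ot P$,
where $a$ is a coefficient of the corepresentation and $P$ is the vacuum
projection. So, the relative commutant commutes with $M \ot P$, which forces it
to be trivial. This argument involves no free products, no fixed points, no
centralizers and no estimates. It applies as well to the crossed products of $N$
by subgroups of the modular group, which provide the other types.

The construction of the actions is that of \cite{V}. We repeat it with proofs.
For tracial $q$-Gaussian algebras, an averaged form of our limit, without
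coefficients, was used by Bo\.zejko, K\"ummerer and Speicher to prove
factoriality (\cite{BKS}, Theorem~2.10). Sending one copy of an action to
infinity is also the idea behind Theorem~5.1 of \cite{V}, on infinite tensor
products of group actions. What we add is that the limit, taken with
coefficients in $M$, computes the whole relative commutant.

One item of Theorem~3.6 in \cite{V} needs a correction. Its item e), on III$_0$
factors, assumes that each $\tau_t$, for $t$ in a countable group $\Ga$, is
implemented by a group-like unitary $u_t$. The construction needs
$t \mapsto u_t$ to be a homomorphism. We show that this stronger condition is
necessary and sufficient, and that the item is false without it
(Example~\ref{ex.counter}). The other four items are proved exactly as stated in
\cite{V}.

In the last section, we replace $P$ by the parity operator of a Clifford
algebra. This recovers in a few lines the other existence result of \cite{V}:
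every l.c.\ group acts strictly outerly on the hyperfinite II$_1$ factor.

\section{Preliminaries}

As in \cite{V}, Hilbert spaces and preduals are separable. Inner products are
linear in the first variable and $\om_{\xi,\eta}(x) = \langle x\xi,\eta\rangle$.
For a functional $\mu$, we put $\overline{\mu}(x) = \overline{\mu(x^*)}$.

Our references for l.c.\ quantum groups are \cite{KV1,KV2}. Fix a l.c.\ quantum
group $(M,\de)$ with scaling group $(\tau_t)$. Let $\vfi$ be its left invariant
weight, with GNS-space $H$, GNS-map $\Lambda$, modular conjugation $J$ and
modular operator $\nab$. A unitary $u \in M$ is \emph{group-like} if
$\de(u) = u \ot u$.

A \emph{corepresentation} on $K$ is a unitary $U \in M \ot \B(K)$ with
$(\de \ot \io)(U) = U_{13}U_{23}$. It is \emph{faithful} if its coefficients
$(\io \ot \om_{\xi,\eta})(U)$ generate $M$. We write
$$U_\mu := (\mu \ot \io)(U^*) \quad\text{for}\quad \mu \in M_* \; .$$
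The left regular corepresentation $W$ on $H$ is given by
$W_\mu \Lambda(x) = \Lambda((\mu \ot \io)\de(x))$. Its coefficients span a
$\si$-weakly dense subspace of $M$. Since $J\nab^{1/2}$ is the closure of
$\Lambda(x) \mapsto \Lambda(x^*)$ and since
$\de \si^\vfi_t = (\tau_t \ot \si^\vfi_t)\de$, we have
\begin{equation}\label{eq.W}
W_\mu \, J\nab^{1/2} \subset J\nab^{1/2} \, W_{\overline{\mu}}
\qquad\text{and}\qquad W_\mu \nab^{it} = \nab^{it} W_{\mu\tau_t} \; .
\end{equation}
The operators $W_\mu$ generate the dual $\Mh$, and $M' \cap \Mh = \C$. The right
regular corepresentation is a unitary $V \in \Mh' \ot M$ whose first leg
generates $\Mh'$ and which satisfies $\de(x) = V(x \ot 1)V^*$.

An \emph{action} on a von Neumann algebra $N$ is an injective, normal, unital
$^*$-homomorphism $\al : N \to M \ot N$ with
$(\de \ot \io)\al = (\io \ot \al)\al$. A state $\om$ is \emph{invariant} if
$(\io \ot \om)\al(x) = \om(x)1$ for all $x$. Given a one-parameter group
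$\rho^{it}$ of group-like unitaries, a weight $\theta$ is
\emph{$\rho$-invariant} if
$\theta((\om_{\xi,\xi} \ot \io)\al(x)) = \|\rho^{1/2}\xi\|^2\,\theta(x)$
whenever $\xi \in D(\rho^{1/2})$, $x \geq 0$ and $\theta(x) < \infty$. The
crossed product $M \ltimes N \subset \B(H) \ot N$ is generated by $\al(N)$ and
$\Mh \ot 1$. The action is \emph{strictly outer} if
$(M \ltimes N) \cap \al(N)' = \C$. In that case, $N$ is a factor.

We shall check strict outerness by means of the easy half of Proposition~2.7 in
\cite{V}, whose proof we recall.

\begin{proposition}\label{prop.criterion}
If $(\B(H) \ot N) \cap \al(N)' \subset M' \ot 1$, then $\al$ is strictly outer.
\end{proposition}
\begin{proof}
The formula $(\io \ot \al)(z) = V_{12} z_{13} V_{12}^*$ holds on $\al(N)$ and on
$\Mh \ot 1$, hence on $M \ltimes N$. If $b \in M'$ and
$b \ot 1 \in M \ltimes N$, it says that $b \ot 1$ commutes with $V$. So,
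$b \in M' \cap \Mh = \C$.
\end{proof}

\section{Actions of locally compact quantum groups on free Araki-Woods factors}

An \emph{involution} on a Hilbert space $K$ is a closed, densely defined,
anti-linear operator $T$ with $T = T^{-1}$. Write $T = \cJ Q^{1/2}$ for its
polar decomposition. The unitaries $Q^{it}$ restrict to an orthogonal
representation of $\R$ on the real Hilbert space $K_\cJ$ of $\cJ$-fixed vectors.

We always work with infinitely many copies of $K$. Let $\cF$ be the full Fock
space of $K \ot \ell^2$, with vacuum vector $\Om$, and let $P$ be the projection
onto $\C\Om$. Denote by $\ell_n(\xi)$ and $r_n(\xi)$ the left and right creation
operators of the vector $\xi \ot e_n$. They commute and satisfy
\begin{equation}\label{eq.comm}
[\, r_m(\eta)^* , \ell_n(\xi) \,] = \delta_{mn} \langle \xi,\eta \rangle P \; .
\end{equation}
For $\xi \in D(T)$ and $\eta \in D(T^*)$, consider the left and right field
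operators
$$s_n(\xi) = \ell_n(\xi) + \ell_n(T\xi)^* \qquad\text{and}\qquad
d_n(\eta) = r_n(\eta)^* + r_n(T^*\eta) \; .$$
By definition, the $s_n(\xi)$ generate the free Araki-Woods algebra
$$N := \free{K_\cJ \ot \ell^2_\R , Q^{it} \ot 1} \; .$$
Since $\langle T^*\eta,T\xi \rangle = \langle \xi,\eta \rangle$, Equation
\eqref{eq.comm} shows that $d_n(\eta) \in N'$. By induction on the length of
tensors, $\Om$ is cyclic for $N$ and for $N'$. The faithful state
$\om = \om_{\Om,\Om}$ on $N$ is the \emph{free quasi-free state}. Its modular
group is given by $\si_t(s_n(\xi)) = s_n(Q^{it}\xi)$, see \cite{Sh1}.

All our relative commutants will be computed with the following lemma.

\begin{lemma}\label{lem.key}
\mbox{}
\begin{enumerate}
\item For $\xi \in D(T)$ and $\eta \in D(T^*)$, we have
$d_n(\eta) s_n(\xi) \to \langle \xi,\eta \rangle P$ weakly as $n \to \infty$.
\item Let $A \subset \B(L)$ be a von Neumann algebra. If $z \in \B(L) \ot N$
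commutes with $A \ot P$, then $z \in A' \ot 1$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) By Equation \eqref{eq.comm},
$$d_n(\eta) s_n(\xi) - \langle \xi,\eta \rangle P
= \ell_n(\xi) r_n(\eta)^* + d_n(\eta) \ell_n(T\xi)^*
+ r_n(T^*\eta) \ell_n(\xi) \; .$$
For fixed $\zeta \in K$, the annihilation operators $\ell_n(\zeta)^*$ and
$r_n(\zeta)^*$ tend to $0$ strongly. Hence, so do the first two terms on the
right and the adjoint of the third.

b) Since $z$ commutes with $1 \ot P$, it agrees on $L \ot \Om$ with $b \ot 1$
for some $b \in \B(L)$. Both operators commute with $1 \ot N'$ and $\Om$ is
cyclic for $N'$. So, $z = b \ot 1$, and then $b \in A'$.
\end{proof}

In the next result, the construction of $\al$ is Proposition~3.1 of \cite{V}.
The new point is the last assertion.

\begin{proposition}\label{prop.main}
Let $U$ be a corepresentation of $(M,\de)$ on $K$ such that
\begin{equation}\label{eq.compatible}
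U_\mu T \subset T U_{\overline{\mu}} \quad\text{for all}\quad \mu \in M_* \; .
\end{equation}
There is an action $\al$ of $(M,\de)$ on $N$, leaving $\om$ invariant, such that
\begin{equation}\label{eq.action}
(\mu \ot \io)\al(s_n(\xi)) = s_n(U_\mu \xi) \; .
\end{equation}
If $U$ is faithful, $\al$ is strictly outer.
\end{proposition}
\begin{proof}
View $U$ as a corepresentation on $K \ot \ell^2$. Let $\cU$ be the
corepresentation on $\cF$ that is trivial on $\C\Om$ and equals
$U_{1,m+1} \cdots U_{12}$ on tensors of length $m$. Put
$\al(x) = \cU^*(1 \ot x)\cU$. In $\al(\ell_n(\xi))$ all factors but one cancel,
which gives $(\mu \ot \io)\al(\ell_n(\xi)) = \ell_n(U_\mu\xi)$. Together with
\eqref{eq.compatible}, this yields \eqref{eq.action}. So,
$\al(N) \subset M \ot N$ and $\al$ is an action. It leaves $\om$ invariant
because $\cU$ is trivial on $\C\Om$.

Equation \eqref{eq.action} and Lemma \ref{lem.key}.a) give the weak limit of the
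following bounded sequence:
\begin{equation}\label{eq.limit}
(1 \ot d_n(\eta)) \, \al(s_n(\xi)) \; \longrightarrow \;
(\io \ot \om_{\xi,\eta})(U^*) \ot P \; .
\end{equation}
If $U$ is faithful, the von Neumann algebra generated by $\al(N)$ and $1 \ot N'$
therefore contains $M \ot P$. So, every $z \in (\B(H) \ot N) \cap \al(N)'$
commutes with $M \ot P$. By Lemma \ref{lem.key}.b), $z \in M' \ot 1$ and
Proposition \ref{prop.criterion} applies.
\end{proof}

By \eqref{eq.W}, we may take $U = W$ and $T = J\nab^{1/2}$. So, it is already
proved that every l.c.\ quantum group acts strictly outerly on a free
Araki-Woods factor. It remains to prescribe the factor.

Let $(\lambda_t)$ be the regular representation of $\R$. To recognize the
factors that we obtain, we use the following known isomorphisms. None of them
involves a quantum group or an action.
\begin{itemize}
\item $\free{\ell^2_\R,\io} \cong \cL(\F_\infty)$ and the vacuum state is the
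trace \cite{VDN}.
\item The continuous core of $\free{L^2(\R,\ell^2_\R),\lambda_t}$ is
$\cL(\F_\infty) \ot \B(\ell^2)$, see \cite{Sh2} and \cite{Sh4}, Section~5.
\item Direct sums of orthogonal representations give free products. For
$0 < \lambda < 1$, all involutions for which $Q$ is diagonalizable, with
eigenvalues generating $\lambda^\Z$, give the same III$_\lambda$ factor
$T_\lambda$ (\cite{Sh1}, Theorems 2.11 and 6.4).
\end{itemize}
Following \cite{V}, we denote by $T(M,\de)$ the group of those $t \in \R$ for
which $\tau_t = \Ad u$ for some group-like unitary $u$.

\begin{theorem}\label{thm.main}
Let $(M,\de)$ be a l.c.\ quantum group.
\begin{enumerate}
\item It has a strictly outer action on $\free{L^2(\R,\ell^2_\R),\lambda_t}$ for
which the free quasi-free state is invariant.
\item If $\tau_t = \Ad \rho^{it}$ for a one-parameter group $\rho^{it}$ of
group-like unitaries, it has a strictly outer action on
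$\cL(\F_\infty) \ot \B(\ell^2)$ for which the trace is $\rho$-invariant.
\item If $0 < \lambda < 1$ and $t_0 := 2\pi/|\log \lambda|$ belongs to
$T(M,\de)$, it has a strictly outer action on $T_\lambda$.
\item If $(\tau_t)$ is trivial, it has a strictly outer action on
$\cL(\F_\infty)$ for which the trace is invariant.
\item Let $\Ga \subset \R$ be a countable dense subgroup. If there is a
homomorphism $t \mapsto u_t$ from $\Ga$ to the group-like unitaries such that
$\tau_t = \Ad u_t$, it has a strictly outer action on a III$_0$ factor whose
flow of weights is the translation action of $\R$ on the compact group
$\hat{\Ga}$.
\end{enumerate}
\end{theorem}
\begin{proof}
d) By the second formula in \eqref{eq.W}, every $W_\mu$ commutes with
$\nab^{it}$. The first one then gives $W_\mu J = J W_{\overline{\mu}}$. Apply
Proposition \ref{prop.main} to $U = W$ and $T = J$.

\smallskip
a) On $K = H \ot L^2(\R)$, take $U = W \ot 1$ and
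$Q^{it} = \nab^{it} \ot \lambda_t$, and let $\cJ$ be the tensor product of $J$
and complex conjugation. Then, $T$ is the closure of the tensor product of
$J\nab^{1/2}$ with an involution on $L^2(\R)$, so that \eqref{eq.compatible}
follows from \eqref{eq.W}. Multiplication by $x \mapsto \nab^{-ix}$ on
$K = L^2(\R,H)$ commutes with $\cJ$ and transforms $Q^{it}$ into
$1 \ot \lambda_t$. So, $N \cong \free{L^2(\R,\ell^2_\R),\lambda_t}$ in a state
preserving way, and Proposition \ref{prop.main} applies.

\smallskip
For the other three items, we keep this action $\al$ on $N$. By \eqref{eq.W} and
\eqref{eq.action}, it satisfies $\al\si_t = (\tau_t \ot \si_t)\al$. Let $\Ga$ be
$\R$ in case b), $t_0\Z$ in case c), and the given group with the discrete
topology in case e). In each case, we have a continuous homomorphism
$t \mapsto u_t$ from $\Ga$ to the group-like unitaries with $\tau_t = \Ad u_t$.
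We claim that $(M,\de)$ acts strictly outerly on $C := N \rtimes_\si \Ga$.

The algebra $C \subset \B(L^2(\Ga)) \ot N$ is generated by the left translations
$v_t$ and by the functions $\pi(x) : t \mapsto \si_{-t}(x)$, $x \in N$. Define
$\ga$ by applying $\al$ to the last leg, moving $M$ to the front, and
conjugating with the unitary $(t \mapsto u_t) \in M \ot L^\infty(\Ga)$. Then,
\begin{equation}\label{eq.gamma}
\ga(\pi(x)) = (\io \ot \pi)\al(x) \qquad\text{and}\qquad
\ga(v_t) = u_t \ot v_t \; .
\end{equation}
So, $\ga$ is an action on $C$. Computing the limit \eqref{eq.limit} at every
$t \in \Ga$ and using dominated convergence, we get the weak limit
$$(1 \ot 1 \ot d_n(\eta)) \, \ga(\pi(s_n(\xi))) \longrightarrow
Y_{\xi,\eta} \ot P \; , \quad\text{where}\quad
Y_{\xi,\eta}(t) = (\io \ot \om_{\xi,Q^{it}\eta})(U^*) \; .$$
The $Y_{\xi,\eta}$ span a $\si$-weakly dense subspace of $M \ot L^\infty(\Ga)$.
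Indeed, suppose that $(\mu_t) \in L^1(\Ga,M_*)$ annihilates them. By continuity,
it does so for all $\xi,\eta \in K$, and hence
$$\int_\Ga \langle f,\lambda_t g \rangle \,
\langle W_{\mu_t}\xi_0 , \nab^{it}\eta_0 \rangle \, dt = 0
\quad\text{for all}\quad f,g \in L^2(\R), \; \xi_0,\eta_0 \in H \; .$$
The functions $t \mapsto \langle f,\lambda_t g \rangle$ are dense in $C_0(\R)$
and $H$ is separable. So, for almost all $t$, we have $W_{\mu_t} = 0$, i.e.\
$\mu_t = 0$.

Hence, every $z \in (\B(H) \ot C) \cap \ga(C)'$ commutes with
$M \ot L^\infty(\Ga) \ot P$. By Lemma \ref{lem.key}.b),
$z \in M' \ot L^\infty(\Ga) \ot 1$. Since $z$ commutes with $u_t \ot v_t$, it is
translation invariant, so that $z \in M' \ot 1 \ot 1$. Proposition
\ref{prop.criterion} proves the claim. We only have to identify $C$.

\smallskip
b) Here $C$ is the core of $N$, which is $\cL(\F_\infty) \ot \B(\ell^2)$. Write
$v_t = h^{it}$. The conditional expectation $E = \io \ot \om$ of $C$ onto
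$\{v_t\}''$ preserves the trace and, with a suitable normalization,
$\Tr(f(h)) = \int_0^\infty f(r) r^{-2} \, dr$. Since
$E(\pi(x)v_t) = \om(x)v_t$, Equation \eqref{eq.gamma} gives
$(\io \ot E)\ga = \ga E$. Let $x \in C^+$ and write $E(x) = f(h)$, so that
$\ga(E(x)) = f(\rho \ot h)$. If $\nu$ is the spectral measure of $\rho$ at
$\xi \in D(\rho^{1/2})$, we find
$$\Tr\bigl((\om_{\xi,\xi} \ot \io)\ga(x)\bigr)
= \iint f(sr) \, r^{-2} \, dr \, d\nu(s)
= \|\rho^{1/2}\xi\|^2 \, \Tr(x) \; .$$

c) Here $C \cong T_\lambda$, see Lemma \ref{lem.Tlambda} below.

\smallskip
e) The core of $C$ is $N \rtimes (\Ga \times \R)$, where $(g,t)$ acts by
$\si_{g+t}$. The subgroup $\{(g,-g) \mid g \in \Ga\}$ acts trivially and
complements $\R$. So, the core is $(N \rtimes_\si \R) \ot \cL(\Ga)$. Its center
is $\cL(\Ga) = L^\infty(\hat{\Ga})$, on which the dual action of $\R$ is by
translation. This flow is free, because $\Ga$ is dense, and it preserves a
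probability measure. So, it is not transitive and $C$ is of type III$_0$.
\end{proof}

\begin{remark}
Minimal actions, as constructed in \cite{V}, come at no extra cost. If $(U,T)$
is faithful and has a non-zero direct summand on which $U$ is trivial, the
corresponding $s_n(\xi)$ lie in the fixed point algebra $N^\al$. Lemma
\ref{lem.key} then gives $N \cap (N^\al)' = \C$.
\end{remark}

We now discuss the hypothesis of item e). In \cite{V}, it is only assumed that
$\Ga \subset T(M,\de)$. If $\Ga$ is free abelian, this is equivalent to our
hypothesis: choose $u_t$ on a basis, and note that these unitaries commute,
because the scaling group fixes group-like unitaries. In general, our hypothesis
is forced by the conclusion. This follows by carrying the proof of Theorem~3.5
in \cite{V} one step further.

\begin{proposition}\label{prop.necessary}
If $(M,\de)$ acts strictly outerly on a factor $B$, there is a homomorphism
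$t \mapsto u_t$ from Connes' invariant $T(B)$ to the group-like unitaries such
that $\tau_t = \Ad u_t$. In particular, the converse of Theorem
\ref{thm.main}.e) holds.
\end{proposition}
\begin{proof}
Let $\beta$ be the action and $\theta$ a faithful normal state on $B$. We quote
two facts, which are used only here. First,
$(\B(H) \ot B) \cap \beta(B)' = M' \ot 1$ (\cite{V}, Proposition~2.7). Secondly,
the Radon-Nikodym derivative of \cite{Y,BV} provides unitaries
$D_t \in M \ot B$ with
\begin{gather*}
\beta\si^\theta_t = \Ad D_t \circ (\tau_t \ot \si^\theta_t)\beta \; , \qquad
(\de \ot \io)(D_t) = (\io \ot \beta)(D_t)(1 \ot D_t) \; , \\
D_{t+s} = D_t \, (\tau_t \ot \si^\theta_t)(D_s) \; .
\end{gather*}
Recall that $\tau_t = \Ad \hat{\nab}^{it}$, where $\hat{\nab}$ is the modular
operator of the dual. For $t \in T(B)$, write $\si^\theta_t = \Ad y_t$. By the
first formula, $\beta(y_t^*) D_t (\hat{\nab}^{it} \ot y_t)$ commutes with
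$\beta(B)$, so that it belongs to $M' \ot 1$. This means that
$$D_t = \beta(y_t)(u_t^* \ot y_t^*)$$
for a unitary $u_t \in M$ with $\tau_t = \Ad u_t$. The second formula now says
that $u_t$ is group-like. The third one reads
$D_{t+s} = \beta(y_t y_s)(u_t u_s \ot y_t y_s)^*$. Since $y_t y_s$ is a scalar
multiple of $y_{t+s}$, we get $u_{t+s} = u_t u_s$.

Finally, $T(B)$ is the point spectrum of the flow of weights \cite{CT}. For the
flow in item e), this is $\Ga$.
\end{proof}

\begin{example}\label{ex.counter}
Let $(M_0,\de)$ be $SU_q(2)$ with $0 < q < 1$. Its scaling group $(\tau^0_t)$ is
non-trivial and its only group-like unitary is $1$ \cite{Wor}. Take a surjective
homomorphism $\kappa$ from $G = \bigoplus_{n=1}^\infty \Z$ onto $\Q$ and let
$g \in G$ act on $M_0$ by $\tau^0_{\kappa(g)}$. Declaring the canonical
unitaries $w_g$ to be group-like turns $M = M_0 \rtimes G$ into a compact
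quantum group, whose irreducible corepresentations are the products of the $w_g$
with those of $M_0$ \cite{Wang}. So, the $w_g$ are its only group-like
unitaries. Its scaling group extends $(\tau^0_t)$ and fixes the $w_g$. Hence,
$\tau_{\kappa(g)} = \Ad w_g$ and $\Q \subset T(M,\de)$.

However, every homomorphism $\Q \to G$ is trivial, while $\tau_t \neq \io$ for
some $t \in \Q$. By Proposition \ref{prop.necessary}, $(M,\de)$ has no strictly
outer action on a factor whose flow of weights is the translation action on
$\hat{\Q}$.
\end{example}

\section{A lemma on the factor $T_\lambda$}

We still have to recognize the factor in item c). In \cite{V}, this is done by
comparing models of Shlyakhtenko and R\u{a}dulescu for trace scaling
automorphisms. We include a direct verification, which is a change of variables.
It uses operator valued creation operators and a freeness argument, both in the
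manner of Shlyakhtenko \cite{Sh2,Sh3}.

\begin{lemma}\label{lem.Tlambda}
Let $N = \free{L^2(\R,\ell^2_\R),\lambda_t}$, $0 < \lambda < 1$ and
$t_0 = 2\pi/|\log\lambda|$. Then, $C := N \rtimes_\si t_0\Z$ is isomorphic with
$T_\lambda$.
\end{lemma}
\begin{proof}
Put $a = |\log\lambda|$ and $I = [0,a)$. Denote by $[p] \in I$ the residue of
$p$ modulo $a$. After a Fourier transformation, $N$ is associated with
$K = L^2(\R)$, where $Q$ is multiplication by $e^p$ and
$(T\xi)(p) = e^{-p/2}\,\overline{\xi(-p)}$. Identify $\ell^2(t_0\Z)$ with
$L^2(I)$. Then, $C$ acts on $\cH = \cF \ot L^2(I)$ and is generated by $N \ot 1$
and $e^{it_0 b}$, where $b$ multiplies a function of $(p_1,\ldots,p_m,x)$ by
$[p_1 + \cdots + p_m + x]$. Write $A = \{b\}'' \cong L^\infty(I)$.

For $(p,x) \in \R \times I$, we write $y = [p+x]$. Given a bounded Borel
function $F$ on $\R \times I$ with bounded support, define
$$L_n(F) : \cH \to (L^2(\R) \ot e_n) \ot \cH \subset \cH :
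(L_n(F)\zeta)(p) = F(p,b)\zeta$$
and put
$$S_n(F) = L_n(F) + L_n(F^\sharp)^* \quad\text{with}\quad
F^\sharp(p,x) = e^{-p/2} \, \overline{F(-p,y)} \; .$$
If $F(p,x) = \xi(p)$, then $S_n(F) = s_n(\xi) \ot 1$. For bounded Borel
functions $f,g$ on $I$, we have $g(b)L_n(F)f(b) = L_n(g(y)Ff(x))$. The same
formula holds for $S_n$, because $(p,x) \mapsto (-p,y)$ exchanges $x$ and $y$.
Also, $S_n$ turns bounded pointwise convergence, with supports in a fixed
bounded set, into weak convergence. By the monotone class theorem, $C$ is
generated by $A$ and all the $S_n(F)$.

On each of the sets $B_k = \{(p,x) \mid p + x = y + ka\}$, $k \in \Z$, we can
use $(y,x) \in I \times I$ as coordinates. Put $F_k = c \, e^{-y/2} \, 1_{B_k}$,
where $c > 0$ is such that $\psi(f) := c^2 \int_I f(y) e^{-y} \, dy$ is a state.
By the monotone class theorem again, $C$ is generated by $A$ and the $S_n(F_k)$.
Write $L_{n,k} = L_n(F_k)$. From the definitions,
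$F_k^\sharp = e^{ka/2}F_{-k}$ and
\begin{equation}\label{eq.toeplitz}
S_n(F_k) = L_{n,k} + e^{ka/2} L_{n,-k}^* \; , \qquad
L_i^* \, f(b) \, L_j = \delta_{ij} \, \psi(f) \, 1 \; ,
\end{equation}
where $i,j$ run through the pairs $(n,k)$.

The vector $\zeta_0 = \Om \ot c \, e^{-x/2}$ satisfies $L_i^* A \zeta_0 = 0$. On
$C$, it implements $\psi E$, where $E : C \to A$ is the faithful normal
conditional expectation that restricts to $\om$ on $N$. So, its vector state is
faithful on $C$. The $^*$-algebra generated by the $L_i$ is spanned by $1$ and
the non-empty words $L_{i_1} \cdots L_{i_r} L_{j_1}^* \cdots L_{j_s}^*$, which
have expectation zero. Hence, the $L_i$ are distributed as the creation
operators of an orthonormal family.

They are moreover $^*$-free from $A$. Indeed, suppose that
$f_0 w_1 f_1 \cdots w_m f_m$ has non-zero expectation, where the $w_j$ are such
words, $f_j \in A$, and $\psi(f_j) = 0$ for $0 < j < m$. Since
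$L_i^* A \zeta_0 = 0$, the word $w_m$ has no starred letter. By
\eqref{eq.toeplitz}, neither have $w_{m-1},\ldots,w_1$. But then, $w_1$ begins
with some $L_i$ and the expectation is zero after all.

So, $C$ is the free product of $(A,\psi) \cong \free{\R,\io}$ and the free
Araki-Woods factor of the involution $e_{n,k} \mapsto e^{ka/2} e_{n,-k}$. The
latter has $Q e_{n,k} = \lambda^{-k} e_{n,k}$ and we conclude that
$C \cong T_\lambda$.
\end{proof}

\section{Actions of locally compact groups on the hyperfinite II$_1$ factor}

Let $G$ be a l.c.\ group with left regular representation $(\lambda_g)$ on
$L^2_\R(G)$. Realize the hyperfinite II$_1$ factor $(\cR,\tr)$ as the weak
closure of the Clifford algebra of $L^2_\R(G) \ot \ell^2_\R$. So, $\cR$ has
self-adjoint generators $c_n(\xi)$ with
$$c_n(\xi)c_m(\eta) + c_m(\eta)c_n(\xi)
= 2\,\delta_{nm}\langle \xi,\eta \rangle \; .$$
Blattner's action \cite{Bla} is given by
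$\al_g(c_n(\xi)) = c_n(\lambda_g\xi)$. We view it as an action of
$M = L^\infty(G)$, by putting $\al(x)(g) = \al_{g^{-1}}(x)$. The following is
Corollary~5.2 of \cite{V}.

\begin{theorem}
The action $\al$ of $G$ on $\cR$ is strictly outer.
\end{theorem}
\begin{proof}
On $L^2(\cR)$, let $c'_n(\eta) \in \cR'$ be right multiplication by $c_n(\eta)$
and let $Z$ be the parity operator, equal to $(-1)^m$ on products of $m$
generators. If $x,y$ are products of generators with indices less than $n$, then
$$\tr\bigl(y^* c_n(\xi) \, x \, c_n(\eta)\bigr)
= \tr\bigl(y^* (Zx) \, c_n(\xi) c_n(\eta)\bigr)
= \langle \xi,\eta \rangle \tr(y^* (Zx)) \; .$$
So, $c'_n(\eta)c_n(\xi) \to \langle \xi,\eta \rangle Z$ weakly. By dominated
convergence,
$$(1 \ot c'_n(\eta)) \, \al(c_n(\xi)) \longrightarrow f \ot Z
\quad\text{weakly, where}\quad f(g) = \langle \xi,\lambda_g\eta \rangle \; .$$
These functions $f$ span a $\si$-weakly dense subspace of $L^\infty(G)$. Hence,
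every $z \in (\B(L^2(G)) \ot \cR) \cap \al(\cR)'$ commutes with
$L^\infty(G) \ot Z$ and, since $Z^2 = 1$, with $L^\infty(G) \ot 1$. So, $z$ is a
function from $G$ to $\cR$. For almost all $g$, the value $z(g)$ commutes with
$\al_{g^{-1}}(\cR) = \cR$ and is therefore a scalar. We conclude that
$z \in L^\infty(G) \ot 1$ and Proposition \ref{prop.criterion} applies.
\end{proof}

\end{document}
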